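\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}\newcommand{\Gm}{\mathbb G_m}\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}\newcommand{\cZ}{\mathcal Z}\newcommand{\cP}{\mathcal P}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\gr}{gr}
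\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\id}{id}\DeclareMathOperator{\ini}{in}
\title{HyperK\"ahler cones as bases and fibers\\ of log terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We remove non-degeneracy from Odaka's theorem that symplectic singularities are hyperK\"ahler cones. On any klt singularity, a $2$-form of the least possible weight is, to leading order, pulled back from a hyperK\"ahler cone. Dually, a Poisson structure of the least possible weight makes a finite cover of the formal germ a family of Poisson deformations of a hyperK\"ahler cone. At a smooth point the latter statement is the formal Weinstein splitting theorem.
\end{abstract}

\tableofcontents

\section{Introduction}
Kaledin \cite{Ka} conjectured that a symplectic singularity \cite{Be} has a contracting $\C^*$-action. The solution came from K-stability. Every klt singularity has a canonical degeneration
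\begin{equation}\label{eq:two}
(x\in X)\rightsquigarrow(o\in W)\rightsquigarrow(o\in C),
\end{equation}
first to a K-semistable cone and then to a K-polystable cone \cite{DS,LX,LWX,XZ1}. For symplectic singularities, Namikawa and Odaka \cite{NO} proved under extra hypotheses that both steps are trivial. Xu and Zhuang \cite{XZ2} removed the hypotheses for the first step, and Odaka \cite{Od} removed them for the second. Thus a symplectic singularity is a hyperK\"ahler cone.

Non-degeneracy enters these proofs in two ways. It forces the form to have weight $2$, which is the least weight of any $2$-form \cite[Theorem 5.10(2)]{XZ2}. It also allows one to invert the form and to use Poisson deformation theory. In this paper we keep only the condition on the weight, and allow any rank. Then both steps of \eqref{eq:two} can be nontrivial, and no quasi-\'etale cover of $X$ need be a product (Example \ref{ex}). We show that a hyperK\"ahler cone still survives both steps unchanged. It is the base of a fibration when the tensor is a $2$-form, and a fiber when the tensor is a Poisson bivector.

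\subsection*{Notations and setup}
We work over $\C$, in dimension $n\ge2$. A \emph{tensor of degree $a-b$} on a normal variety is a section of $\Omega^{\otimes a}\otimes T^{\otimes b}$ on the smooth locus. A \emph{cone} is a normal affine variety with a good action of a torus $T$ and a Reeb vector $\xi$. Its vertex is $o$, its Euler field is $E$, and the \emph{weight} of a homogeneous tensor is its eigenvalue under $L_E$. A klt cone is normalized so that its log discrepancy $A(\xi)$ equals its dimension.

A \emph{hyperK\"ahler cone} $(S,\sigma_S)$ is a K-polystable klt cone with a homogeneous symplectic form of weight $2$. This form is parallel for the Calabi-Yau cone metric \cite[Theorem 1.1]{Od}, so that metric is hyperK\"ahler on $S^{\reg}$.

Our hypotheses for the second step are as follows.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $\cW\to\A^1_t$ is a \emph{test configuration}: a flat affine family of cones for $(T,\xi)$, with a commuting $\Gm$-action of weight one on $t$. The $T$-eigenspaces of $\OO(\cW)$ are finite free over $\C[t]$. The fibers over $1$ and $0$ are $W$ and $C$.
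\item\label{H2} $W$ carries a nonzero $T$-homogeneous tensor $\tau$, which is either a $2$-form of weight $2$ or a bivector of weight $-2$. Its generic rank is $2m$.
\item\label{H3} $C$ is a K-polystable klt cone.
\end{enumerate}
Odaka's theorem \cite[Theorem 1.2]{Od} says that if $\tau$ makes $W$ a symplectic variety, then $\cW\simeq C\times\A^1$, equivariantly and by the identity on $C$. We extend it to every rank.

\begin{theorem}[The second degeneration]\label{thm:second}
Assume \ref{H1}--\ref{H3}. After a base change $t\mapsto t^d$ and an isogeny $T'\to T$, we have $\cW=\cW'/\Gamma$ for a test configuration $\cW'$ and a finite group $\Gamma$. The quotient map is \'etale in codimension two on each fiber. The central fiber of $\cW'$ is $S\times F$, where $(S,\sigma_S)$ is a hyperK\"ahler cone of dimension $2m$ and $F$ is a K-polystable cone. The group $\Gamma$ acts factorwise, preserving $\sigma_S$ and the metric of $S$. Moreover:
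\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\tau$ is a form, the projection to $S$ extends to a flat morphism $\cW'\to S\times\A^1$. Over $t=1$, the form $\tau$ is the pullback of $\sigma_S$.
\item If $\tau$ is a bivector, the projection to $F$ extends to a flat morphism from $\cW'$ to a test configuration, and the preimage of the vertices is $S\times\A^1$. Over $t=1$, the bivector $\tau$ is Poisson, is tangent to the fibers, and restricts to $\sigma_S^{-1}$ on $S$.
\end{enumerate}
These morphisms are $\Gamma\times T'\times\Gm$-equivariant. If $2m=n$, then $F$ is a point and no base change or cover is needed.
\end{theorem}

Now let $x\in X$ be a klt singularity on an algebraic variety. Let $v$ be the valuation minimizing the normalized volume, scaled so that $A_X(v)=n$. Thus $W=\Spec\gr_v\OO_{X,x}$. A nonzero holomorphic tensor $\tau$ of degree $p$ near $x$ has a weight $v(\tau)\ge p$ and an initial form $\ini\tau$ on $W$; see \S\ref{sec:weights}. We call $\tau$ \emph{extremal} if $v(\tau)=p$. The \emph{rank at $x$} of an extremal $2$-form or bivector is the generic rank of $\ini\tau$. At a smooth point, extremal means $\tau(x)\ne0$, and the rank is the usual one. A non-degenerate $2$-form is extremal of rank $n$.

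The next theorem determines the case of equality in the Xu--Zhuang inequality for $2$-forms.

\begin{theorem}[HyperK\"ahler cone as base]\label{thm:form}
Let $\sigma$ be a holomorphic $2$-form near a klt singularity $x\in X$, not assumed closed or non-degenerate. Then $v(\sigma)=2$ if and only if there are a hyperK\"ahler cone $(S,\sigma_S)$ of positive dimension and a morphism of analytic germs $q\colon(X,x)\to(S,o)$ such that
\begin{equation}\label{eq:q}
v(q^*f)=\wt f\quad\text{for all homogeneous }f\ne0,\qquad v(\sigma-q^*\sigma_S)>2.
\end{equation}
In this case $\dim S$ is the rank of $\sigma$ at $x$. One can choose $q$ to be equidimensional, and to be an isomorphism if the rank is $n$.
\end{theorem}

For a hyperK\"ahler cone $S$, let $\cS\to\A^s=\Spec\C[h_1,\dots,h_s]$ be its universal Poisson deformation, with homogeneous parameters $h_j$. Hats denote completion at the marked point.

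\begin{theorem}[HyperK\"ahler cone as fiber]\label{thm:poisson}
Let $\pi$ be an extremal holomorphic Poisson structure near a klt singularity $x\in X$, of rank $2m$ at $x$. Then there are a finite Galois cover $\widehat X'\to\widehat X$ which is \'etale in codimension two, a hyperK\"ahler cone $S$ of dimension $2m$, a formal Poisson germ $Y$ with Casimir functions $f_1,\dots,f_s$, and a Poisson isomorphism
\[
\widehat X'\simeq\widehat{\cS}\times_{\widehat{\A}^s}Y,\qquad h_j=f_j.
\]
The valuation $v$ extends to $\widehat X'$ with $v(f_j)\ge\wt h_j$, and with $v(\{a,b\})>v(a)+v(b)-2$ for all nonzero functions $a,b$ on $Y$.
\end{theorem}

At a smooth point this is the formal version of Weinstein's splitting theorem \cite{We}. We do not prove that the isomorphism of Theorem \ref{thm:poisson} can be chosen convergent.

\begin{corollary}\label{cor}
Let $x\in X$ be a klt singularity.
\begin{enumerate}[label=\textup{(\roman*)}]
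\item Suppose that no quasi-\'etale cover of $C$ is a product of two cones of positive dimension. Then either $X$ is the germ of a hyperK\"ahler cone, or $v(\sigma)>2$ for every $2$-form $\sigma$.
\item If $\sigma$ is extremal of rank $2m$ and $\dim X^{\mathrm{sing}}<n-2m$, the cone in Theorem \ref{thm:form} can be taken to be a finite quotient of $\C^{2m}$.
\item If $\pi$ in Theorem \ref{thm:poisson} is generically non-degenerate, then $\widehat X'\simeq\widehat S\times Y$ as Poisson germs.
\end{enumerate}
\end{corollary}

\subsection{The main technical ingredients}
We use Odaka's theorem, applied to the base or to a fiber, and do not reprove it. We also use his cutoff estimates, his extension of finite covers, and his splitting of Poisson deformations. These are stated where they are needed. There are three further ingredients.
\begin{enumerate}
\item A Bochner argument with a cutoff in two radial variables. It integrates a parallel splitting of $T_{C^{\reg}}$ with no symplectic form, and with no prior knowledge that the leaves are algebraic.
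\item The limit of the top power $\tau^m$ on $C$. The rank of $\tau$ can drop in the limit, but $\tau^m$ always defines a regular foliation there, and its first integrals lift to the family.
\item A gauge-fixing argument, in the manner of Kuranishi, which lifts the projection of a product to a deformation. It is needed because $\sigma$ can have larger rank than $\ini\sigma$, so that there is no kernel foliation on $X$ to work with.
\end{enumerate}

\subsection{Organization of the proof}
Sections \ref{sec:analysis} and \ref{sec:def} contain the analytic and the algebraic preparations, and do not depend on each other. Section \ref{sec:core} proves Theorem \ref{thm:second}. Section \ref{sec:end} returns to the germ and proves the other statements.

\section{Analysis on the polystable cone}\label{sec:analysis}
\subsection{The metric and the cutoff functions}
Assume \ref{H1} and \ref{H3}, and put $U=C^{\reg}\setminus\{o\}$. Let $\Delta=\operatorname{div}\nabla$. We recall three facts from \cite[\S2]{Od}.
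\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} There is a Ricci-flat K\"ahler cone metric $g$ on $U$ with Reeb vector $\xi$, invariant under the compact part of $T\times\Gm$. Its potential $r^2$ is locally bounded and plurisubharmonic on $C$, and its volume form is the canonical measure. The radius $r$ is comparable to a continuous proper radius $r_\xi$ which vanishes only at $o$ \cite[Lemma 2.1]{Od}.
\end{enumerate}
Conversely, a klt cone with such a metric is K-polystable \cite[Appendix A]{LWX}. Take the equivariant log resolution of \cite[\S2.3]{Od}, with exceptional divisor $D$ and a smooth metric $g_0$. Fix an annulus $\{a<r<b\}\subset U$, and normalize $\rho=\log|s_D|^2$ so that $\rho\le-1$ on it.
\begin{enumerate}[label=\textup{(M\arabic*)},start=2]
\item\label{M2} On the annulus, $e^{c\rho}g_0\le g\le e^{-c\rho}g_0$ for some $c>0$ \cite[Lemma 2.2 and its proof]{Od}.
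\item\label{M3} On the annulus, $\rho\in L^2$. There are smooth functions $0\le\chi_L\le1$, vanishing near $D$ and tending pointwise to $1$, such that $\int|\rho|\,|\Delta\chi_L|\to0$ and $\int|\nabla\chi_L|^2\to0$ \cite[\S\S2.3--2.4]{Od}.
\end{enumerate}
In \cite{Od} the estimates \ref{M3} are written for a particular function in place of $|\rho|$. Their proof uses only that this function is $O(|\rho|)$.

\subsection{The Bochner argument with two radii}
Let $T_U=K_1\oplus K_2$ be an orthogonal parallel splitting into complex subbundles of ranks $n_1,n_2$, invariant under the compact part of $T\times\Gm$. The projectors $\pr_i$ are holomorphic and torus invariant, hence algebraic. Let $R=E+\bar E$ be the radial field, and put
\[
E_i=\pr_iE,\qquad R_i=\pr_iR,\qquad r_i=|R_i|.
\]
Since $\nabla R=\id$, we have $\nabla R_i=\pr_i$. Hence the $E_i$ commute and preserve the splitting, and
\begin{equation}\label{eq:radii}
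r^2=r_1^2+r_2^2,\qquad\nabla r_i^2=2R_i,\qquad\Delta\log r_i=\frac{2n_i-2}{r_i^2}\quad\text{where }r_i>0.
\end{equation}
The $E_i$ act on the finite-dimensional weight spaces of $\OO(C)$, so their flows are complete. The flow $\exp(zE_i)$ multiplies $r_i$ by $|e^z|$ and preserves the other radius.

\begin{proposition}\label{prop:bochner}
Assume $n_2\ge2$; we allow $n_1=0$. Let $\alpha\ne0$ be an algebraic tensor with $R_i|\alpha|^2=2e_i|\alpha|^2$ for real constants $e_i$. Then $e_2\ge0$. If $n_1=0$ and $e_2=0$, then $\alpha$ is parallel.
\end{proposition}
\begin{proof}
We omit $r_1$ throughout when $n_1=0$. Where the $r_i$ are positive, put
\[
\varphi=-2\sum e_i\log r_i,\qquad u=e^\varphi|\alpha|^2,\qquad\Phi=\log(1+u).
\]
Then $R_i\Phi=0$. Tensor bundles have zero mean curvature, because $g$ is Ricci-flat. The Chern-Bochner formula for the metric $e^\varphi|\cdot|^2$ and the Cauchy-Schwarz inequality therefore give
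\begin{equation}\label{eq:boch}
\Delta\Phi\ge\frac{2|\nabla'\alpha|^2}{(1+u)^2}+\frac u{1+u}\,\Delta\varphi,
\end{equation}
with the connection and the norm of that metric.

Suppose $e_2<0$. By \eqref{eq:radii}, $\Delta\varphi>0$ where $r_2/r_1$ is small, and everywhere if $n_1=0$. Take $\psi=\psi(r_1,r_2)\ge0$, where the function of two variables is smooth, nonzero and compactly supported in this part of the open quadrant. The flows scale the radii independently, so $\psi$ is not identically zero on $U$. It is supported in an annulus, its gradient is bounded, and $\langle\nabla\psi,\nabla\Phi\rangle=0$.

The tensor $\alpha$ has poles of finite order along $D$. So \ref{M2} gives $0\le\Phi\le c'|\rho|$ on the support of $\psi$. Integrating by parts twice and using \ref{M3}, we get
\[
\int\psi\chi_L\,\Delta\Phi=\int\Phi\,\bigl(\psi\,\Delta\chi_L+\langle\nabla\psi,\nabla\chi_L\rangle\bigr)\longrightarrow0 .
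\]
The left integrand is nonnegative. By Fatou's lemma, $\Delta\Phi=0$ on $\{\psi>0\}$. Then \eqref{eq:boch} forces $\alpha=0$ on this open set, a contradiction.

If $n_1=0$ and $e_2=0$, then $\varphi=0$. The same computation applies to every $\psi(r)$ and gives $\nabla\alpha=0$.
\end{proof}

\begin{corollary}\label{cor:weight}
A nonzero homogeneous tensor of degree $p$ on $C$ or on $W$ has weight at least $p$. On $C$, a tensor of degree $p$ and weight $p$ is parallel.
\end{corollary}
\begin{proof}
On $C$, take $n_1=0$. A tensor of weight $w$ then has $e_2=w-p$. A tensor on $W$ gives a relative tensor on $\cW\setminus C\simeq W\times\Gm$. A suitable power of $t$ makes it regular on the relative smooth locus, with nonzero restriction to $C$. This restriction has the same weight.
\end{proof}
For differential forms, the two assertions are \cite[Theorem 5.10(2)]{XZ2} and \cite[Theorem 1.1]{Od}.

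\subsection{The product cover}
The following proof is modelled on \cite[Theorem 4.5]{Od}, where all factors are symplectic. See \cite{DGP} for the projective analogue.

\begin{proposition}\label{prop:cover}
Assume $n_1,n_2>0$. Then $C=(V_1\times V_2)/\Gamma$, where the finite group $\Gamma$ acts faithfully on each factor and $K_i$ pulls back to $T_{V_i}$. A finite cover of $T\times\Gm$ acts on each $V_i$ and commutes with $\Gamma$. Each $V_i$ is a K-polystable klt cone with a $\Gamma$-invariant metric as in \ref{M1}.
\end{proposition}
\begin{proof}
For $\operatorname{Re}z\le0$, the flow $\exp(zE_i)$ maps the closure of $\{r\le1\}$ into itself. This set is compact with nonempty interior. So $e^{zE_i}$ is bounded on each weight space of $\OO(C)$ for $\operatorname{Re}z\le0$. It follows that $E_i$ is semisimple with nonnegative real eigenvalues.

Put $Q_1=\Spec\ker E_2$ and $Q_2=\Spec\ker E_1$. These are normal varieties and retracts of $C$. The retraction $p_1\colon C\to Q_1$ is the limit of $\exp(sE_2)$ as $s\to-\infty$, and similarly for $p_2$. Passing to this limit in \ref{M1} shows that $r_i$ is comparable to $r_\xi\circ p_i$ on $U$. Hence $r_\xi\le c\,(r_\xi\circ p_1+r_\xi\circ p_2)$ on $U$, and on $C$ by continuity. The homogeneous map $p=(p_1,p_2)$ thus has $p^{-1}(o)=\{o\}$, so it is finite.

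We claim that $dp_1$ kills $K_2$. If $n_2=1$, then $E_2$ spans $K_2$ generically, and the claim is clear. Otherwise, take a homogeneous $f\in\ker E_2$, of weight $a$, and put $\alpha=df\circ\pr_2$. Then $L_{R_1}\alpha=a\alpha$ and $L_{R_2}\alpha=0$. The flow of $R_2$ dilates the metric on $K_2$, and that of $R_1$ preserves it. So $e_1=a$ and $e_2=-1$, and Proposition \ref{prop:bochner} gives $\alpha=0$. In the same way $dp_2$ kills $K_1$. Thus $\dim Q_i\le n_i$. As $p$ is finite, equality holds and $p$ is surjective.

Choose dense open sets $Q_i^\circ\subset Q_i^{\reg}$ over which $p_i|_U$ is smooth. At a point of $U$ over $Q_1^\circ\times Q_2^\circ$, the map $dp$ is the direct sum of two isomorphisms. By purity of the branch locus, $p$ is \'etale over $Q_1^\circ\times Q_2^\circ$. This cover corresponds to a subgroup $H\subset\Pi_1\times\Pi_2$ of finite index, where $\Pi_i=\pi_1(Q_i^\circ)$. Put
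\[
H_i=H\cap\Pi_i,\qquad\Gamma=H/(H_1\times H_2).
\]
Let $V_i$ be the normalization of $Q_i$ in the cover given by $H_i$. Then $C=(V_1\times V_2)/\Gamma$. The group $\Gamma$ acts on $V_i$ through the image of $H$ in $\Pi_i$ modulo $H_i$, which is isomorphic to $\Gamma$. So both actions are faithful. The quotient map is therefore quasi-\'etale, and the $V_i$ are klt.

After an isogeny, the torus action lifts to the preimage of $U$ and commutes with $\Gamma$. It extends to $V_1\times V_2$ by normality. It preserves the splitting, so it is factorwise. The action of the cover of $T$ is good, because $V_1\times V_2$ is finite over $C$.

Finally, $r_1$ is constant along $K_2$, so it is a $\Gamma$-invariant function on $V_1$. For general $y\in V_2$, the slice $V_1^{\reg}\times\{y\}$ lies over $U$, and $r^2-r_1^2$ is constant on it. Both the metric and the canonical measure are products. Hence $r_1^2$ is a potential on $V_1$ as in \ref{M1}, and $V_1$ is K-polystable. The same holds for $V_2$.
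\end{proof}

\section{Deformations of products}\label{sec:def}
\subsection{Review of covers and Poisson deformations}
Put $\Lambda_k=\C[t]/(t^{k+1})$. A \emph{formal deformation} of a normal affine variety is a compatible system $\cA=(\cA_k)$ of flat $\Lambda_k$-algebras, where $\cA_0$ is its coordinate ring. A \emph{tensor on $\cA$} is a compatible system of relative tensors on the thickened smooth locus. By induction on $k$, functions on this locus extend to elements of $\cA_k$.

In this section $\GG$ is the product of a finite group and a torus, and acts on $t$ by a character. All actions are rational at each finite order, so linear choices can be made equivariant by averaging.

\begin{lemma}[{\cite[Lemma 4.7]{Od}}]\label{lem:ext}
Let $V'\to V=V'/\Gamma$ be a finite Galois cover of normal affine Cohen-Macaulay varieties, \'etale in codimension two. For every formal deformation $\cA$ of $V$, the cover extends uniquely to a formal deformation $\cA'$ of $V'$, and $(\cA')^\Gamma=\cA$. Compatible group actions on $V'$ and $\cA$ extend to $\cA'$.
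\end{lemma}

The universal Poisson deformation $\cS\to\A^s$ of a conical symplectic variety $S$ is flat and equivariant, and its parameters have positive weights \cite{Na}, \cite[Theorem 3.1]{Od}.

\begin{theorem}[{\cite[Lemma 3.2 and Theorem 3.3]{Od}}]\label{thm:spd}
Let $F$ be an affine variety, and let $\cA$ be a formal Poisson deformation of $(S\times F,\sigma_S^{-1}+0)$. Then there are a formal Poisson deformation $\cB$ of $(F,0)$ and Casimir elements $f_j\in t\cB$ such that
\[
\cA\simeq\OO(\cS)\otimes_{\C[h]}\cB,\qquad h_j\mapsto f_j,
\]
by the identity modulo $t$. If $\GG$ acts on $\cA$ and factorwise on $S\times F$, with the finite group preserving the bracket and the torus scaling it, the presentation can be chosen equivariant.
\end{theorem}

The rest of this section proves a counterpart for $2$-forms.

\subsection{Lifting a projection}
\begin{lemma}\label{lem:proj}
Let $Z$ and $F$ be normal affine $\GG$-varieties, and let $\cA$ be an equivariant formal deformation of $Z\times F$. Let $F^\circ\subset F$ be a nonempty smooth invariant affine open set, and let $\cA^\circ$ be the induced deformation of $Z\times F^\circ$. Assume that every vector field on $F^\circ$ lifts to a relative derivation of $\cA^\circ$. Then $\cA$ contains an invariant formal deformation $\cB$ of the subalgebra $\OO(Z)$.
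\end{lemma}
\begin{proof}
Choose a finite-dimensional invariant space $N$ of vector fields spanning $T_{F^\circ}$, and lift it equivariantly. This gives an equivariant derivation
\[
D\colon\cA\to\cM:=\cA^\circ\otimes N^* .
\]
Modulo $t$ it is $\id\otimes D_F$, where $D_F\colon\OO(F)/\C\to\OO(F^\circ)\otimes N^*$ is injective. Choose an equivariant linear left inverse $h$ of $D_F$. Put $\cB_0=\OO(Z)$ and $H_0=\id\otimes h$. Then $H_0(D\phi)$ is the class of $\phi$ in $\cA_0/\cB_0$.

Fix generators $z_i$ of $\OO(Z)$ which form a basis of a representation of $\GG$. We construct the following data equivariantly and compatibly in $k$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item lifts $z_i\in\cA_k$ which generate a flat $\Lambda_k$-algebra $\cB_k$ with $\cB_k/t=\OO(Z)$;
\item a $\cB_k$-linear map $H_k\colon\cM_k\to\cA_k/\cB_k$ with $H_k(Dz_i)=0$.
\end{enumerate}
Note that (i) makes $\cA_k/\cB_k$ and $\cM_k$ free over $\cB_k$, since they are flat over $\Lambda_k$ and free modulo $t$.

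Suppose the data are given at order $k-1$, and lift the $z_i$ to $\cA_k$. Since $Dz_i\equiv0$ modulo $t$, there is a unique $\theta_i\in\cM_{k-1}$ with $Dz_i=t\theta_i$. By (ii), $t$ kills $H_{k-1}(\theta_i)$. By flatness, $H_{k-1}(\theta_i)$ is therefore the class of $t^{k-1}a_i$ for some $a_i\in\cA_0$. Replacing $z_i$ by $z_i-t^ka_i$ changes $\theta_i$ by $-t^{k-1}Da_i$. So we can arrange that
\begin{equation}\label{eq:gauge}
H_{k-1}(\theta_i)=0 .
\end{equation}

Every relation of $\OO(Z)$ lifts to a relation of $\cB_{k-1}$. Lift it further to a polynomial $G$ over $\Lambda_k$. Then $G(z)=t^k\phi$ in $\cA_k$, with $\phi\in\cA_0$. Apply $D$ and divide by $t$:
\[
\sum_i\frac{\partial G}{\partial z_i}(z)\,\theta_i=t^{k-1}D\phi\qquad\text{in }\cM_{k-1}.
\]
Now apply $H_{k-1}$. The left side gives zero, by \eqref{eq:gauge} and $\cB_{k-1}$-linearity. Hence $\phi\in\OO(Z)$, and $G-t^k\phi$ is a polynomial relation among the $z_i$ in $\cA_k$.

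Thus all relations of $\OO(Z)$ lift. It follows that lifts of a basis of $\OO(Z)$ span $\cB_k$ over $\Lambda_k$. They are independent because $\cA_k$ is flat. This proves (i). As $\cM_k$ is free, $H_{k-1}$ lifts to a $\cB_k$-linear map $H_k$. Finally $H_k(Dz_i)=tH_{k-1}(\theta_i)=0$, which is (ii).
\end{proof}

\subsection{Rigidity of the base}
From here to the end of the section, $\GG=\Gamma\times\Gm$, where $\Gamma$ fixes $t$ and $\Gm$ acts on $t$ with weight $-1$. Let $(S,\sigma_S)$ be an affine symplectic variety with a $\GG$-action. We assume that $\Gm$ acts with positive weights, and that $\sigma_S$ has $\Gm$-weight $\ell>0$. For closed lifts, the next lemma is the rigidity theorem of \cite[\S3]{NO} and \cite[\S4]{XZ2}.

\begin{lemma}\label{lem:rigid}
Let $\cB$ be an equivariant formal deformation of $S$. If $\sigma_S$ lifts to a $2$-form on $\cB$, then $\cB$ is equivariantly trivial.
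\end{lemma}
\begin{proof}
Suppose we have an equivariant trivialization modulo $t^k$. Extend it one order further on the members of an affine open cover of $S^{\reg}$. The extensions differ by $1+t^k\kappa_{ab}$, and this defines a class $\kappa\in H^1(S^{\reg},T_S)$ of weight $k$.

If a tensor $\alpha$ lifts to $\cB$, the coefficients of $t^k$ in its local expressions differ by $\pm L_{\kappa_{ab}}\alpha$. Applying this to $\sigma_S$ and to functions gives
\begin{equation}\label{eq:KS}
d\iota_\kappa\sigma_S=0\ \text{ in }H^1(S^{\reg},\Omega^2),\qquad
\iota_\kappa df=0\ \text{ in }H^1(S^{\reg},\OO)\quad(f\in\OO(S)).
\end{equation}
Let $\eta$ generate the $\Gm$-action. By Cartan's formula,
\[
\iota_\kappa\sigma_S=d\phi,\qquad\phi=\frac{\iota_\eta\iota_\kappa\sigma_S}{k+\ell}\in H^1(S^{\reg},\OO),\qquad\eta\phi=(k+\ell)\phi .
\]
The second equation in \eqref{eq:KS} says that every Hamiltonian field $X_f$ kills $\phi$.

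We show that $\phi=0$. The module $H^1(S^{\reg},\OO)$ is the second local cohomology of $\OO_S$ along the singular locus. Since $S$ is Cohen-Macaulay, it has no nonzero element supported in codimension three. So it suffices to complete at a general point $p$ of a codimension two component of the singular locus.

By \cite[Proposition 9.3]{GKKP} and the equivariant Darboux theorem, $\widehat\OO_{S,p}=\C[[w]]^{\Gamma_p}$. Here $\Gamma_p\subset SL_2$ acts on $w_1,w_2$, and $\sigma_S=dw_1\wedge dw_2+dw_3\wedge dw_4+\cdots$. The class $\phi$ becomes an element of
\[
\bigoplus_{a,b\ge1}w_1^{-a}w_2^{-b}\,\C[[w_3,w_4,\dots]].
\]
By the chain rule it is killed by $X_f$ for every invariant power series $f$. Taking $f=w_j$ for $j\ge3$ shows that $\phi$ has constant coefficients. Put $\eta_0=\sum w_j\partial_{w_j}$. The field $\eta-\frac\ell2\eta_0$ is invariant and preserves $\sigma_S$, so it equals $X_f$ for an invariant $f$. Therefore
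\[
(k+\ell)\phi=\tfrac\ell2\,\eta_0\phi .
\]
But $\eta_0$ has negative eigenvalues on the monomials $w_1^{-a}w_2^{-b}$. So $\phi=0$, and then $\kappa=0$.

The trivialization thus extends over $S^{\reg}$, and hence over $S$. Its extensions form an affine space over the derivations of $\OO(S)$. Averaging gives an equivariant one.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $F$ be a normal affine $\GG$-variety, and let $\cA$ be an equivariant formal deformation of $S\times F$. If the pullback of $\sigma_S$ lifts to a $2$-form $\sigma$ on $\cA$, then the inclusion $\OO(S)\subset\cA_0$ lifts to an equivariant homomorphism $\OO(S)\to\cA$.
\end{proposition}
\begin{proof}
Choose a smooth invariant affine open set $F^\circ$ with \'etale coordinates $y_j$, and lift the $y_j$ to $\cA^\circ$. On the thickening of $S^{\reg}\times F^\circ$, the form $\sigma$ is non-degenerate on $\bigcap_j\ker dy_j$, since this holds modulo $t$. The $\sigma$-orthogonal complement has a frame dual to the $dy_j$. This frame lifts the fields $\partial/\partial y_j$, and it extends to derivations of $\cA^\circ$. So Lemma \ref{lem:proj} gives an invariant deformation $\cB\subset\cA$ of $\OO(S)$.

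The morphisms $\Spec\cA_k^\circ\to\Spec\cB_k$ are smooth, and their targets are affine. Hence a section $S\times\{y\}$ lifts to all orders. Pulling $\sigma$ back along it lifts $\sigma_S$ to $\cB$. Now apply Lemma \ref{lem:rigid}.
\end{proof}

\section{The limit foliation and the second degeneration}\label{sec:core}
This section proves Theorem \ref{thm:second}.

\subsection{From the top power to a parallel subbundle}
If $\tau$ is a form, then $d\tau$ has degree $3$ and weight $2$. If $\tau$ is a bivector, then the Schouten bracket $[\tau,\tau]$ has degree $-3$ and weight $-4$. By Corollary \ref{cor:weight}, $\tau$ is closed in the first case and Poisson in the second.

Choose $a$ so that $\omega=t^a\tau^m$ is regular on the relative smooth locus of $\cW$, with restriction $\omega_0\ne0$ to $C$. The weight of $\omega_0$ equals its degree. So $\omega_0$ is parallel, and vanishes nowhere on $U$.

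The tensor $\omega$ is decomposable. Near $U$ it therefore defines a subbundle $\cK$ of the relative tangent bundle: its kernel in case (a), and its span in case (b). This subbundle is involutive, because $\tau$ is closed or Poisson. Its restriction to $U$ is parallel and invariant under $T\times\Gm$. Proposition \ref{prop:cover} gives
\[
C=(Z\times P)/\Gamma,\qquad\cK|_U=T_P .
\]
If $2m=n$, we take one factor to be $C$, the other to be a point, and $\Gamma$ trivial. Put $(S,F)=(Z,P)$ in case (a), and $(S,F)=(P,Z)$ in case (b).

In both cases $\omega_0$ gives a nowhere vanishing $\Gamma$-invariant volume form on $S^{\reg}$. So an element $\gamma\ne1$ cannot fix a divisor of $S$ pointwise. It also acts nontrivially on $F$. Hence its fixed locus in $S\times F$ has codimension at least three.

\subsection{Extension of the cover and of the first integrals}
After a base change and an isogeny, $T'\times\Gm$ acts on $Z\times P$. Lemma \ref{lem:ext} extends the cover to an equivariant formal deformation $\cA'$ over the completion of $\cW$.

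Let $\cB_k\subset\cA'_k$ consist of the functions killed by $\cK$, so that $\cB_0=\OO(Z)$. We claim that $\cB_k\to\cB_{k-1}$ is surjective. Lift an element of $\cB_{k-1}$ to $f\in\cA'_k$. Its differential along $\cK$ is $t^k\alpha$, where
\[
\alpha\in\OO(Z)\otimes H^0(P^{\reg},\Omega^1).
\]
Since $\cK$ is involutive, $\alpha$ is closed along $P$. The $1$-forms on $P$ have positive weights, by Corollary \ref{cor:weight} or because $P$ is a line. So Cartan's formula gives $\alpha=d_Pf'$ for a function $f'$ on $Z\times P$, and $f-t^kf'$ lies in $\cB_k$. This proves the claim. The kernel of $\cB_k\to\cB_{k-1}$ is $t^k\cB_0$, so $\cB$ is a formal deformation of $Z$.

We algebraize as in \cite[\S5]{Od}. The $T'$-eigenspaces of $\cA'_0$ are finite-dimensional, and $t$ has nonzero $\Gm$-weight. So every $T'\times\Gm$-eigenvector in $\varprojlim\cA'_k$ is a finite $\C[t]$-linear combination of homogeneous lifts of a homogeneous basis of $\cA'_0$. The span of the eigenvectors is therefore the coordinate ring of a test configuration $\cW'$, and $\cW'/\Gamma=\cW$. By semicontinuity at the vertices, the fixed loci have codimension at least three in every fiber.

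In the same way $\cB$ gives a test configuration $\cZ$ and a morphism $\cW'\to\cZ$. Homogeneous lifts of a basis of $\OO(P)$ form a basis of $\OO(\cW')$ over $\OO(\cZ)$, so this morphism is flat. Let $\cP\subset\cW'$ be the preimage of the vertices. It is a test configuration with central fiber $P$.

Write $q\colon W'\to Z_1$ and $P_1$ for the fibers over $t=1$. The varieties $W'$, $Z_1$ and $P_1$ are normal with rational singularities, because their degenerations are \cite{El}. Every fiber of $q$ is a filtered deformation of $P_1$, so it is normal and irreducible.

\subsection{Rigidity of the symplectic factor}
\begin{proof}[Proof of Theorem \ref{thm:second}]
In case (a), the form $\tau$ is closed, and its kernel is generically that of $dq$. The fibers of $q$ are irreducible and generically smooth. Hence $\tau=q^*\sigma_1$ for a closed $2$-form $\sigma_1$ on $Z_1^{\reg}$, of weight $2$.

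The relative top form $t^a\sigma_1^m$ on $\cZ$ restricts to $\omega_0$ on $Z$; here $a$ is taken after the base change. A component of its zero divisor would be invariant under $T'\times\Gm$ and would dominate $\A^1$. It would then contain all the vertices, and so meet $Z$ in a divisor. This is impossible, since $\omega_0$ has no zero on $Z^{\reg}$. Thus $\sigma_1$ is non-degenerate. The singularities of $Z_1$ are now rational and Gorenstein, so $\sigma_1$ extends to a resolution \cite[Theorem 1.4]{GKKP}. Hence $Z_1$ is a symplectic variety. The central fiber $Z=S$ is K-polystable, and Odaka's theorem gives $\cZ\simeq S\times\A^1$.

In case (b), the bracket defined by $\tau$ is $\OO(Z_1)$-linear, so it restricts to a Poisson structure of weight $-2$ on $P_1$. Likewise the multiderivation $\omega$ restricts to $\cP$, and it has no zero on $P^{\reg}$. The argument just given shows that $P_1$ is a symplectic variety, and that $\cP\simeq S\times\A^1$.

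In either case the trivialization is $T'\times\Gm$-equivariant. The equivariant automorphisms of $S\times\A^1$ over $\A^1$ which are the identity at $t=0$ form a unipotent group. The first cohomology of $\Gamma$ with values in such a group is trivial. So the trivialization can be made $\Gamma$-equivariant. Let $\sigma_S$ be the symplectic form obtained at $t=1$. It is $\Gamma$-invariant because $\tau$ comes from $W$.
\end{proof}

\section{Proofs of the statements on germs}\label{sec:end}
\subsection{Weights and initial forms}\label{sec:weights}
We need to pass between real weights and one-parameter families. The method is standard; compare \cite{LX} and \cite[\S2]{NO}.

Let $A=\C[u_1,\dots,u_N]/(G_1,\dots,G_l)$ be a normal domain graded by a lattice $M$, with the $u_j$ and $G_i$ homogeneous. Let $\xi\colon M\to\R$ be positive on the degrees of the $u_j$. Let $\nu\colon M\to\Z$, possibly zero, be such that $(\xi,\nu)$ is injective, and order $M$ lexicographically by $(\xi,\nu)$.

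We say that $O=\C[[u]]/I$ \emph{degenerates to $A$} if $\dim O=\dim A$ and each $G_i$ becomes an element of $I$ after adding higher monomials. The filtration of $O$ by monomials then has as graded ring a quotient of $A$ of the same dimension, hence $A$ itself. So it comes from a valuation. Conversely, a valuation with graded ring $A$ gives such a presentation, for any lifts of the generators. We use the same terms when the order is replaced by a homomorphism $\lambda\colon M\to\Z$ which is positive on the $u_j$.

Fix a finite set $\Sigma\subset M$ containing the degrees of the $u_j$ and $G_i$. Call $\lambda$ \emph{close} if $\lambda(\mu-\chi)$ has the sign of $\mu-\chi$ for every $\chi\in\Sigma$ and every monomial degree $\mu$. Only finitely many monomials have bounded weight. So integral multiples of rational points near $\xi+\epsilon\nu$ are close, for small $\epsilon>0$. We always choose $\lambda$ in this way, and enlarge $\Sigma$ beforehand as needed. For a close $\lambda$, the words ``higher than $\chi$'' have the same meaning for $\lambda$ and for the order. Hence:
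\begin{enumerate}[label=$(*)$]
\item $O$ degenerates to $A$ for the order if and only if it does for $\lambda$. An element of $O$ has a given initial form, of degree in $\Sigma$, for the order if and only if it has it for $\lambda$.
\end{enumerate}

Let $\mathfrak a_k$ be the filtration given by $\lambda$. The Rees algebra $\bigoplus_kt^{-k}\mathfrak a_k$ gives a graded formal deformation $\cA$ of $A$, in which $t$ has weight $-1$. We recover $O$ as the weight zero part of $\varprojlim\cA_k$. Conversely, the weight zero part of any such graded deformation degenerates to $A$ for $\lambda$.

Let $\tau\ne0$ be a tensor on $\Spec O$; differentials are understood to be continuous. Choose generators $y_1,\dots,y_n$ which are algebraically independent in $A$. Expand $\tau$ in the frame $d\log y_j$ and its dual. The \emph{order} of $\tau$ is the least order of a coefficient. Its \emph{initial form} $\ini\tau$ keeps the initial forms of the coefficients of that order.

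In the Rees family, $d\log y_j$ is a relative frame at the generic point of the central fiber. So if $\tau$ has order $e$ for $\lambda$, then $t^{-e}\tau$ is regular in codimension one. It is thus a tensor on $\cA$, with reduction $\ini\tau$. In particular $\ini\tau$ is regular on the smooth locus of $\Spec A$ and does not depend on the $y_j$. By $(*)$, the same is true for the lexicographic order.

Take $O=\widehat\OO_{X,x}$, $A=\OO(W)$ and $\nu=0$, where $T$ is the torus generated by $\xi$. This defines $v(\tau)$ and $\ini\tau$. By \cite{LWX}, $W$ has a test configuration satisfying \ref{H1} and \ref{H3}. So Corollary \ref{cor:weight} gives $v(\tau)\ge p$ in degree $p$. If $\sigma$ is a non-degenerate $2$-form, then $\sigma\sigma^{-1}=\id$ forces $\sigma$ and $\sigma^{-1}$ to be extremal, with mutually inverse initial forms.

\subsection{Degeneration of the germ to a product}\label{sec:product}
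Let $\tau$ be an extremal $2$-form or bivector on $X$, and apply Theorem \ref{thm:second} to $\ini\tau$. We keep the notation $W'\to Z_1$ and $P_1$ of Section \ref{sec:core}. Thus $Z_1=S$ for a form, and $P_1=S$ for a bivector. Choose homogeneous generators $z_i,u_j$ of $\OO(W')$ such that the $z_i$ generate $\OO(Z_1)$ and the $u_j$ generate $\OO(P_1)$. We take each family to be a basis of a representation of $\Gamma$, and all lifts to be equivariant.

First we extend the cover. Choose $\lambda$ close for both $\OO(W)$ and $\OO(W')$, with a common set $\Sigma$. Lemma \ref{lem:ext} extends $W'\to W$ over the Rees family of $O$. Let $O'$ be the weight zero part of the extension. Then $(O')^\Gamma=O$, and $O'$ degenerates to $\OO(W')$ for $\lambda$, hence for $\xi$ by $(*)$. The generators of $O$ keep their initial forms, so the resulting valuation extends $v$.

The ring $O'$ is normal and finite over $O$, because this holds for the graded rings. For $\gamma\ne1$, the initial ideal of the fixed locus of $\gamma$ contains the ideal of its fixed locus in $W'$. So $\widehat X'=\Spec O'$ is \'etale over $\widehat X$ in codimension two, and $\tau$ lifts to it.

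Next we refine the order. Let $M'$ be the character lattice of $T'$, and let $\lambda_0\colon M'\to\Z$ be positive on the generators. On $M'\oplus\Z$, let $\nu$ be the second projection. A generator of character $\chi$ receives the degree
\[
(\chi,\lambda_0(\chi))\ \text{ if it is a }z_i,\qquad(\chi,0)\ \text{ if it is a }u_j .
\]
The relations of $\OO(Z_1)$ hold in $\OO(W')$. Those of $\OO(P_1)$ hold up to monomials of the same character which involve some $z_i$, and such monomials are higher. Hence $O'$ degenerates to $\OO(Z_1\times P_1)$ for the order $(\xi,\nu)$.

Computing in a logarithmic frame made of some of the $z_i$ and $u_j$, we see that the initial form of $\tau$ is now $\sigma_S$ or $\sigma_S^{-1}+0$. Choose a new close $\lambda$, and let $\ell>0$ be the $\lambda$-weight of $\sigma_S$. We obtain a $\Gamma\times\Gm$-equivariant formal deformation $\cA$ of $Z_1\times P_1$, with weight zero part $O'$. It carries the form $t^{-\ell}\tau$, or the bivector $t^\ell\tau$, lifting this initial form.

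A monomial with the same $T'$-character as $z_i$ cannot have a larger value of $\nu$. So every monomial higher than $z_i$ has larger $\xi$-weight. Together with $(*)$ this gives:
\begin{enumerate}[label=$(**)$]
\item An element of $O'$ with initial form $z_i$ for $\lambda$ has initial form $z_i\in\OO(W')$ for $v$.
\end{enumerate}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem \ref{thm:form}]
Suppose \eqref{eq:q} holds. Then $\gr q^*\colon\OO(S)\to\OO(W)$ is injective. So $q^*\sigma_S$ has weight $2$, and its initial form is the pullback of $\sigma_S$ under a dominant map. Hence $\sigma$ is extremal of rank $\dim S$.

Conversely, let $\sigma$ be extremal, and use \S\ref{sec:product}. Proposition \ref{prop:lift} gives an equivariant homomorphism $\OO(S)\to\cA$. Multiplying the image of an element of $\lambda$-weight $k$ by $t^k$ gives a $\Gamma$-equivariant homomorphism $\OO(S)\to O'$. By $(**)$, its associated graded map for $v$ is the inclusion $\OO(S)\subset\OO(W')$.

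Put $\bar S=S/\Gamma$. The form and the metric of $S$ descend, and $S\to\bar S$ is quasi-\'etale. So $\bar S$ is a hyperK\"ahler cone. Taking invariants gives a homomorphism $\OO(\bar S)\to\widehat\OO_{X,x}$, that is, a formal solution of the equations of $\bar S$. By Artin approximation \cite{Ar}, there is a convergent solution which agrees with it to any given order, and so has the same initial forms. Let $q\colon(X,x)\to(\bar S,o)$ be the resulting morphism.

Its associated graded morphism is $W\to\bar S$, which pulls the symplectic form back to $\ini\sigma$. This proves \eqref{eq:q} for $\bar S$. The fiber of $W\to\bar S$ over the vertex has dimension $n-2m$. So $q^{-1}(o)$ has at most that dimension, and $q$ is equidimensional near $x$. If $2m=n$, then $W=\bar S$. In that case $\gr q^*$ is bijective, and $q$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
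In \S\ref{sec:product}, include in $\Sigma$ the degrees $(\chi,0)$, where $\chi$ runs through the characters of the $h_j$. The bivector $t^\ell\pi$ makes $\cA$ a Poisson deformation of $(S\times Z_1,\sigma_S^{-1}+0)$. Theorem \ref{thm:spd} gives an equivariant isomorphism $\cA\simeq\OO(\cS)\otimes_{\C[h]}\cB$.

Let $O_Y\subset O'$ be the weight zero part of $\varprojlim\cB_k$, and put $Y=\Spec O_Y$. This subalgebra is closed under $\pi$, because the part of weight $-\ell$ is $t^\ell O_Y$. Multiplying elements of weight $k$ by $t^k$ gives a Poisson homomorphism $\OO(\cS)\to O'$. Its image commutes with $O_Y$, and it sends $h_j$ to a Casimir element $f_j\in O_Y$.

Homogeneous lifts of a basis of $\OO(S)$ form a basis of $\OO(\cS)$ over $\C[h]$, and a topological basis of $O'$ over $O_Y$. Hence $\widehat X'\simeq\widehat\cS\times_{\widehat\A^s}Y$.

The parameter $h_j$ maps into $t\cB$. So the $\lambda$-order of $f_j$ exceeds the $\lambda$-weight of $h_j$, and closeness gives $v(f_j)\ge\wt h_j$. By $(**)$, the ring $O_Y$ has generators with initial forms $z_i$ for $v$. Every element of $O_Y$ is a series in monomials in these generators, chosen to lift a basis of $\OO(Z_1)$. Thus $\gr_vO_Y=\OO(Z_1)$. This ring consists of Casimir elements of $\ini\pi$, which proves the last inequality.
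\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By Theorem \ref{thm:second}, an extremal $2$-form must have rank $n$. Apply Theorem \ref{thm:form}.

(ii) In the proof of Theorem \ref{thm:form}, the ring $O'$ is flat over $\widehat\OO_{S,o}$, because $\OO(W')$ is free over $\OO(S)$. The closed fiber has dimension $n-2m$. By purity, $\widehat X'$ is regular over $X^{\reg}$. So the closed fiber contains a regular point of $\widehat X'$, and flatness shows that $S$ is smooth at its vertex. Thus $S\simeq\C^{2m}$.

(iii) The $f_j$ are Casimir elements of $O'$. As $\pi$ is generically non-degenerate, they are constant. They vanish at the closed point, so they are zero.
\end{proof}

\begin{example}\label{ex}
Let $S$ be a hyperK\"ahler cone. Let $f\in\OO(S)$ be a sum of terms of weight at least $4$, and let $f_4$ be its part of weight $4$. Give $a,b,c$ the weight $2$, and consider the hypersurfaces
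\[
X=\{ab=c^2+f\},\qquad W=\{ab=c^2+f_4\},\qquad C=\{ab=c^2\}
\]
in $\C^3\times S$. The cone $C=(\C^2/{\pm1})\times S$ is hyperK\"ahler. It is an equivariant degeneration of $W$, so $W$ is K-semistable by lower semicontinuity of the normalized volume \cite{BL}. By \cite{LX}, the given weights therefore define the minimizer on $X$, and these three varieties realize \eqref{eq:two}. The form $\sigma_S$ is extremal of rank $\dim S$. The Jacobian bracket on the fibers of $X\to S$ is extremal of rank $2$.

Take $S=\C^2$ and $f=s_1^4+s_2^5$. The singular loci of $X$, $W$ and $C$ have dimensions $0$, $1$ and $2$. So both steps are nontrivial, although $C$ is hyperK\"ahler. Also $X$ is an isolated hypersurface singularity of dimension four. It has no nontrivial quasi-\'etale cover, and it is not a product. Hence the fibrations in Theorems \ref{thm:form} and \ref{thm:poisson} cannot be replaced by product decompositions.
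\end{example}

\end{document}
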